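\documentclass[letterpaper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Get}{\textit{Get}}
\newcommand{\Set}{\textit{Set}}
\newcommand{\Insert}{\textit{Insert}}
\newcommand{\Delete}{\textit{Delete}}
\newcommand{\Grow}{\textit{Grow}}
\newcommand{\Shrink}{\textit{Shrink}}
\newcommand{\Replace}{\textit{Replace}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Dynamic arrays without extra space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}\noindent
A \emph{dynamic array} is a sequence of items that can be accessed by index, and in which items can be inserted and deleted at any position. The tiered vectors of Goodrich and Kloss support access in constant time and insertions and deletions in $O(N^{\varepsilon})$ time, using $N+O(N^{1-\varepsilon})$ words for $N$ items. As the updates get faster, the extra space gets closer to linear. This is unavoidable for data structures that only copy their items.

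We show that the trade-off disappears when items may be re-encoded. For every fixed $\varepsilon>0$, an array of $N$ arbitrary words can be kept in $N+O(1)$ words, with $O(1)$ worst-case access time and $O(N^{\varepsilon})$ expected amortized time per insertion or deletion. More generally, for every $r\ge1$, we obtain $O(r)$ access time and $O(N^{1/r}+\log^6N)$ update time using $N+O(r)$ words, workspace included. For words of $O(\log N)$ bits and any update time of at least $\log^6N$, the access time is the best possible even with unlimited space. The bounds hold in the cell-probe model, and on a word RAM that can evaluate logarithms and exponentials. An ordinary word RAM needs in addition a table of $O(N^{\delta})$ words, for any fixed $\delta>0$, that does not depend on the items.
\end{abstract}

\section{Introduction}\label{S-intro}

A plain array wastes no space and gives constant-time access to every item, but an insertion in its middle takes linear time. Data structures that insert faster keep extra information that tells where the items are. We show that essentially no memory has to be spent on this information, even if the items are incompressible and access must still take constant time.

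A \emph{resizable array} holds items $a_0,a_1,\ldots,a_{N-1}$, each a machine word, and allows items to be added and removed at its end. Sitarski~\cite{Sitarski} and Brodnik et al.~\cite{BCDMS} implemented resizable arrays in $N+O(\sqrt N)$ words of dynamically allocated memory. Tarjan and Zwick~\cite{TZ} reduced this to $N+O(N^{1/r})$ words, for any fixed $r\ge2$, with $N+O(N^{1-1/r})$ words used while the array is resized. Access takes constant time, and resizing takes constant amortized time.

By a \emph{dynamic array} we mean an array in which items can be inserted and deleted \emph{anywhere}, the indices of later items changing accordingly. This is also known as the \emph{list representation} problem. Tarjan and Zwick set it aside as a much harder problem. Fredman and Saks~\cite{FS} showed that constant access time forces $N^{\Omega(1)}$ update time. The tiered vectors of Goodrich and Kloss~\cite{GK} attain constant access time and $O(N^{1/r})$ update time, for any fixed $r\ge 2$. They use $N+\Theta(N^{1-1/r})$ words, however.

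Can an array with constant access time have fast insertions and little extra space at once? There is a good reason to expect a negative answer. A fast insertion leaves most items where they are. The layout of the items in memory then depends on the history of the insertions, and it seems that the layout has to be recorded. In Section~\ref{S-lower} we turn this into a proof that, if items can only be copied, the product of the update time and the number of extra bits is $\Omega(N)$.

The answer is nevertheless positive. For every fixed $\varepsilon>0$ we obtain $O(1)$ worst-case access time and $O(N^\varepsilon)$ expected amortized update time, using $N+O(1)$ consecutive words at all times. The layout in our data structure is determined, except on a tiny fraction of all sequences, by the items themselves. Writing the layout down therefore reveals something about the items, and the items can be stored in correspondingly less space.

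In general, for every $r\ge1$, we use $N+O(r)$ words, access takes $O(r)$ time, and updates take $O(N^{1/r}+\log^6N)$ time. This matches the lower bound of Fredman and Saks, which holds for unlimited space, for all update times from $\log^6N$ upwards. In the memory model of Tarjan and Zwick, it follows that for every fixed~$r$ insertions and deletions at arbitrary positions can be supported in $O(N^{1/r})$ time within both of their space bounds.

These results come with some qualifications. The data structure is randomized, although its answers, its space and its access time are guaranteed in the worst case. For fixed~$r$, overwriting an item takes $O(\log N)$ expected time, whereas tiered vectors do it in constant time. Finally, the algorithms evaluate logarithms and exponentials with $O(\log N)$ bits of precision. This is free in the cell-probe model. On a word RAM without such instructions it requires a table of $O(N^\delta)$ words, where $\delta>0$ is an arbitrary constant unrelated to~$r$.

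Section~\ref{S-model} defines the problem and the models, and Section~\ref{S-previous} reviews earlier data structures and the techniques that we borrow. Section~\ref{S-lower} contains the two lower bounds mentioned above. In Section~\ref{S-simple} we explain the main idea in a simple case. Section~\ref{S-general} gives the full data structure and its analysis. In Section~\ref{S-transform} we adapt it to the ordinary word RAM and to dynamically allocated memory. Section~\ref{S-concl} lists some open problems.

\section{Dynamic arrays}\label{S-model}

We write $[n]=\{0,1,\ldots,n-1\}$. A word has $w$ bits and $Q=2^w$. Items are arbitrary elements of~$[Q]$, not necessarily distinct. A word can hold an address, so $N\le Q$. A dynamic array supports:

\smallskip
$\Get(i)$ - Return $a_i$.

$\Set(i,a)$ - Overwrite $a_i$ with $a$.

$\Insert(i,a)$ - Insert $a$ so that its index is $i$, where $0\le i\le N$.

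$\Delete(i)$ - Remove $a_i$.

\smallskip\noindent
We refer to the last two as \emph{updates}. Updates at the end of the array are called \Grow\ and \Shrink.

We work on a word RAM with the usual arithmetical and logical instructions, including multiplication and division, and with a source of random words. Arithmetic on $O(w)$-bit integers thus takes constant time. Until Section~\ref{S-transform} we also assume that, for any constant~$c$ and any fixed-point number $x$ of $O(\log N)$ bits, we can compute in constant time, with additive error at most $N^{-c}$, the value $\ln x$ if $N^{-c}\le x\le N^c$ and the value $e^x$ if $|x|\le c\ln N$. A similar convention is used in~\cite{KLZ}. In the \emph{cell-probe} model only memory accesses are counted and no such assumption is needed.

Unless stated otherwise, a data structure occupies a prefix of the memory, and its space is the length of this prefix in words, including all workspace. In the \emph{block model} of~\cite{BCDMS,TZ} it instead allocates and frees blocks of fixed lengths, and its space is their total length.

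Expectations are over the random choices of the data structure, for an arbitrary fixed sequence of operations. The answers to \Get\ operations reveal nothing about these choices, so the bounds also hold if operations are chosen according to earlier answers.

\begin{definition}[Opaque implementation]
An implementation is \emph{opaque} if each word of its memory holds either an item or an auxiliary $w$-bit value, and the only thing it can do with an item is to copy it.
\end{definition}

\section{Previous work}\label{S-previous}

\subsection{Tiered vectors and trees.}\label{sub-tiered}

The basic tiered vector~\cite{GK}, which is related to the rotated lists of Frederickson~\cite{Fred}, cuts the array into blocks of $n\approx\sqrt N$ items. Each block is a circular buffer with its own \emph{offset}. An insertion shifts items inside one block and expels the last item of that block. Each later block receives an item at its front and expels one at its back. We call this a \emph{rotation} of the block. It takes constant time, as it changes only one word and the offset.

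Nesting this construction gives $r$ tiers, with $O(r)$ access time, $O(2^rN^{1/r})$ update time and $\Theta(N^{1-1/r})$ extra words (see Bille et al.~\cite{BCEG}). Because of the factor $2^r$, no choice of~$r$ makes this update bound smaller than $2^{\Omega(\sqrt{\log N})}$.

Dietz~\cite{Dietz} used a tree of polylogarithmic degree to perform all operations in $O(\log N/\log\log N)$ amortized time and linear space. Raman, Raman and Rao~\cite{RRR} obtained this time bound, and also constant access time with $O(N^\varepsilon)$ update time, using $o(N)$ extra space. Domingues~\cite{Dom} considers compact dynamic sequences of $w^{O(1)}$ items. We know of no earlier data structure with constant access time in which the update time and the extra space are both $O(N^{1/2-\varepsilon})$.

\subsection{The data structure of Tarjan and Zwick.}

Tarjan and Zwick~\cite{TZ} keep a resizable array in blocks whose sizes are decreasing powers of a parameter~$B$. The numbers of blocks of the various sizes behave like the digits of a base-$B$ counter. We use partitions of this kind inside every block of a tiered vector. This is what removes the factor~$2^r$.

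\subsection{Succinct encodings.}

P\u{a}tra\c{s}cu~\cite{Pat} showed how to avoid rounding losses in a recursive encoding by passing a small part of each subproblem, its \emph{spill}, to its parent. Dodis, P\u{a}tra\c{s}cu and Thorup~\cite{DPT} changed the base of a vector with almost no loss and with constant-time access, by splitting numbers into quotients and remainders and regrouping them. We use both techniques. Li et al.~\cite{LLYZ} made the trees of~\cite{Pat} dynamic.

The work closest to ours in spirit is that of Kuszmaul, Liang and Zhou~\cite{KLZ}. They store a dynamic \emph{set} in a treap whose shape is determined by the keys, so that the same bits describe both. This treap has $O(1)$ words of redundancy, not counting lookup tables and temporary space, and its queries take $O(\log^2N)$ expected time. We apply the same principle to the offsets of a tiered vector. Selecting positions of a sequence by their contents, so that the selection survives shifts, is a standard idea in document fingerprinting (see, e.g., \cite{SWA}).

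\section{Two lower bounds}\label{S-lower}

The first bound is due to Fredman and Saks~\cite{FS}. We derive the form that we need from a later result that explicitly allows randomization and amortization.

\begin{theorem}\label{T-FS}
A dynamic array with expected amortized update time $t_u$ has expected amortized access time $t_q=\Omega(\log N/\log(wt_u))$ in the cell-probe model, whatever space it uses.
\end{theorem}

\begin{proof}
P\u{a}tra\c{s}cu and Demaine~\cite[Section 2.1]{PD} prove that maintaining the prefix sums of $n$ bits under changes of single bits requires $t_q\cdot(\log w+\log(2+t_u/t_q))=\Omega(\log n)$, even with amortization and Las Vegas randomization. To count the changes from $0$ to $1$, start with the array $0,1,\ldots,2n^2-1$, and record a change of bit $i\in[n]$ by inserting a dummy item at index $2ni$. After at most $n$ changes, the item at index $2ni+n$ equals $2ni+n$ minus the number of changes recorded for bits $0,\ldots,i$. A second array counts the changes from $1$ to~$0$. After every $n$ changes, tabulate all prefix sums and undo the insertions. This solves the prefix sums problem with times $O(t_u)$ and $O(t_q)$, and $N=\Theta(n^2)$.
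\end{proof}

The second bound is a simple counting argument. It shows that, for fixed~$r$, tiered vectors are optimal among opaque implementations up to a factor of $O(w)$.

\begin{theorem}\label{T-opaque}
An opaque implementation that stores $N$ items in $N+s$ words, where $s\ge1$, has expected amortized update time $\Omega(N/(sw))$, whatever its access time.
\end{theorem}

\begin{proof}
Fix the random bits. The \emph{layout} is the injective function that maps each $i\in[N]$ to the address from which the answer to $\Get(i)$ would originate. It is determined by the addresses and contents of the at most $s$ auxiliary words, so there are at most $(2^{2w}+1)^s\le2^{3sw}$ layouts.

Let $k=32sw$ and $m=\floor{N/k}$. We may assume that $m\ge9$. Fix $k$ disjoint segments of $m$ consecutive indices. In one \emph{round} we toss a fair coin $b\in\{0,1\}$ for each segment. If $b=1$, we delete the last item of the segment and insert a new item at its front. The first $m-1$ items of the segment survive, and their indices increase by~$b$.

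Let $\lambda$ be the layout before the round. Call a segment \emph{cheap} for a layout $\lambda'$ if $\lambda'(i+b)=\lambda(i)$ for more than half of its first $m-1$ indices~$i$. Since $\lambda'$ is injective, at most one value of~$b$ makes the segment cheap. By Hoeffding's inequality, the probability that $3k/4$ or more segments are cheap for a fixed~$\lambda'$ is at most $e^{-k/8}$. The probability that this happens for some~$\lambda'$ is at most $2^{3sw}e^{-4sw}\le\frac12$.

Thus, with probability at least $\frac12$, at least $k(m-1)/8\ge N/10$ items get new addresses. At most $s\le N/20$ of them had a spare copy at the new address, and the others must have been written during the round. A round has at most $2k$ updates, and rounds can be repeated indefinitely.
\end{proof}

\section{A simple case: one level of blocks}\label{S-simple}

This section is an informal preview, and the proofs do not depend on it. Consider the basic tiered vector, with blocks of $n$ items. A block has $Q^n$ possible contents and $n$ possible offsets, so it wastes $\log_2 n$ bits.

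Add a random word, the same for all items, to each item modulo~$Q$. Call an item \emph{marked} if the sum lies in the top $p$-fraction of $[Q]$, where $p\approx(3\ln N)/n$. If a block contains a marked item, we require that the first such item, its \emph{pivot}, sit at the start of the circular buffer. If it contains none, any item may serve as the pivot. The number of legal pairs of contents and pivot index~$j$ is
\[ \sum_{j=0}^{n-1}p(1-p)^jQ^n+n(1-p)^nQ^n\;\le\;\bigl(1+O(N^{-2})\bigr)Q^n\;. \]
So the offset can be stated explicitly at almost no cost. It is paid for by the knowledge that the pivot is marked and the items before it are not, or that no item is marked.

A rotation keeps the pivot in place, unless the pivot leaves the block or a marked item enters it. This happens with probability $O(p)$, and we then rebuild the block in $O(n)$ time. The expected cost is $O(\log N)$. We do not need the marks of different items to be independent, nor do we need a block to be likely to contain a mark. Repeated items therefore cause no difficulty.

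It remains to turn the count above into an encoding that can be decoded locally, and to nest the construction so that each level adds only a constant to the access time.

\section{An implementation with \texorpdfstring{$O(r)$}{O(r)} extra words, for every \texorpdfstring{$r\ge1$}{r}}\label{S-general}

The data structure keeps a parameter~$M$. Whenever an update results in $N\ge M$ or $N\le M/4$, we set $M=2N$ and perform a \emph{global rebuild} with fresh random choices. Thus $N\le M\le2Q$. We assume throughout that $M$ exceeds a sufficiently large absolute constant, and use a plain array otherwise. Let
\[ g=16\;,\qquad U=Q^g\ge M^{15}\;,\qquad V=(1+4/M)\,U\;,\qquad K=\lceil3\ln M\rceil\;,\qquad\eta=M^{-3}\;. \]
Let $B$ be the smallest power of~$2$ that is at least $\max\{M^{1/(6r)},4K+1\}$, and let $n_k=gB^k$. The \emph{levels} are the integers $k\ge0$ with $n_k\le M$. Their number~$h$ satisfies $h\le6r$ and $h\le\log_2M\le B$.

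We view the memory as a sequence of \emph{cells}, each holding a non-negative integer less than~$V$. A cell is slightly larger than $g$ words, and the surplus will absorb all rounding errors. The following lemma, a variant of an encoding in~\cite{DPT}, provides such cells.

\begin{lemma}\label{L-cells}
A sequence of $m\le M/g$ cells can be kept in $g(m+1)$ consecutive words so that reading a cell, writing a cell, and adding or removing a last cell take $O(1)$ time.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_m$ be the values of the cells and let $u_0=u_{m+1}=0$. For $1\le x\le m+1$, the $x$-th group of $g$ words holds
\[ P_x=x\floor{u_x/(x+1)}+(u_{x-1}\bmod x)\;. \]
For $x\le m$ we have $(x+1)\floor{U/x}\ge U+U/x-(x+1)\ge V>u_x$. Hence $\floor{u_x/(x+1)}<\floor{U/x}$ and $P_x<U$. Clearly $P_{m+1}<U$. The value $u_x$ affects only $P_x$ and $P_{x+1}$, and it is recovered as $(x+1)\floor{P_x/x}+(P_{x+1}\bmod(x+1))$.
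\end{proof}

\subsection{The representation.}\label{sub-rep}

\begin{definition}[Run]
A \emph{run} is a sequence of items, with one end designated as \emph{inner} and the other as \emph{outer}, partitioned as follows. Write its length as $b+\sum_id_in_i$, where $b\in[g]$ and $d_i\in[B]$. Starting at the inner end, cut off $d_i$ \emph{pieces} of size~$n_i$, in decreasing order of~$i$. The $b$ items left at the outer end are \emph{loose}.
\end{definition}

Each piece is stored as a \emph{node}. A node of level~$k$ with \emph{alphabet} $[q]$ represents a sequence of $n=n_k$ items from~$[q]$ by $n/g$ consecutive cells. The value of its first cell is its \emph{head}. The numbers $k$ and~$q$ are not stored, as they are known when the node is reached. Every node will satisfy
\begin{gather}
\bigl(1-\tfrac1{2n}\bigr)Q\;\le\;q\;\le\;Q\;,\label{I-alphabet}\\
\text{head}\;<\;H\;,\quad\text{where } H=U(q/Q)^n\;.\label{I-head}
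\end{gather}
By \eqref{I-alphabet} and Bernoulli's inequality, $U/2\le H\le U$.

\paragraph{The top nodes.}
At a global rebuild we take the largest $a$ with $g2^a\le M/4$, and let $\sigma$ be $g$ times a uniformly random element of $[2^a]$. The first $\sigma$ items of the array form one run, and the other $N-\sigma$ items form a second run. Both have their inner ends on the left. Their pieces are the \emph{top nodes}. They have alphabet $[Q]$ and are stored one after the other, in $\floor{N/g}$ cells. Only the second run can have loose items, and these are kept separately. At a global rebuild we also choose, for each level $k\ge1$, an independent uniformly random \emph{pad} $\rho_k\in[Q]$.

\paragraph{Pivots and children.}
A node of level~$0$ is a single cell, whose value has the $g$ items as its digits in base~$q$. This value is less than $q^g=H$.

Consider now a node of level $k\ge1$. Each of its items $x$ is first replaced by the \emph{padded} item $y=(x+\rho_k)\bmod q$. Let
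\[ t=\lceil Kq/n\rceil\;,\qquad p=t/q\;. \]
The item is \emph{marked} if $y\ge q-t$. Since $q\ge Q/2\ge n/4$ and $n\ge gB\ge64K$, we have
\begin{equation}\label{E-p}
\frac Kn\le p\le\frac{K+4}n\le\frac{2K}n\le\frac1{32}\;,\qquad M^{-4}\le(1-p)^n\le M^{-3}\;,
\end{equation}
where the second part follows from $e^{-p/(1-p)}\le1-p\le e^{-p}$.

The node is \emph{marked} if it contains a marked item, and its \emph{pivot} is then the first marked item. The pivot of an unmarked node may be any of its items. Let $j\in[n]$ be the index of the pivot. The padded items before the pivot form the \emph{left run}, and those after it form the \emph{right run}. The inner ends of both runs are next to the pivot. Their pieces are the \emph{children} of the node. They have levels less than~$k$, and are represented recursively.

The alphabet of the left run is $[q-t]$. The alphabet of the right run is $[q]$ if the node is marked and $[q-t]$ if it is not. A child has size $n'\le n/B$, and it satisfies \eqref{I-alphabet} because
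\[ q-t\;\ge\;\Bigl(1-\frac1{2n}-\frac{2K}n\Bigr)Q\;=\;\Bigl(1-\frac{4K+1}{2n}\Bigr)Q\;\ge\;\Bigl(1-\frac1{2n'}\Bigr)Q\;. \]

The two runs have $n-1$ items together, so exactly $g-1$ items are loose, and the children take exactly $n/g-1$ cells. After the first cell of the node we place the children of the right run and then those of the left run, each run in left-to-right order. The outer ends of the runs thus face each other. Number the children $1,\ldots,d$ in this order, where $d\le2kB$. Let $v_i$ be the head of child~$i$ and let $H_i$ be its bound in~\eqref{I-head}.

The pivot has $t$ possible values in a marked node and $q-t$ in an unmarked one. We combine it with the loose items into one mixed-radix number $v_0\in[L]$, where $L$ is the product of the numbers of possible values of these $g$ items. Note that $L\ge(Q/2)^{g-1}\ge M^{14}$. Let
\[ \pi=\begin{cases}p(1-p)^j&\text{if the node is marked,}\\(1-p)^n&\text{otherwise.}\end{cases} \]
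The product of the numbers of possible values of all $n$ items is $\pi q^n$. Dividing by $Q^{n-g}$ gives
\begin{equation}\label{E-count}
L\prod_{i=1}^d\frac{H_i}U\;=\;\pi H\;.
\end{equation}

\paragraph{Collecting the unused room.}
The head of child~$i$ uses only a fraction of about $H_i/U$ of the range of its cell. We gather the unused room in the first cell of the node, where it is needed for~$j$. For $0\le i\le d$, let
\[ \Gamma_i=M^8\prod_{l=1}^i\frac{H_l}U\;. \]
The product is at least $(1-p)^n(q/Q)^n$, so $M^4/2\le\Gamma_i\le M^8$. For $1\le i\le d$, let $C_i$ be an integer between $(1-\eta)\Gamma_i$ and $(1+\eta)\Gamma_i$. Let $C_0=(1+3/M)M^8$, which is deliberately a little larger than~$\Gamma_0$. Taking indices modulo $d+1$, define
\begin{equation}\label{E-encode}
c_i=\floor{v_i/C_i}\,C_{i-1}+(v_{i-1}\bmod C_{i-1})\;,\qquad0\le i\le d\;.
\end{equation}
The inverse of this transformation is
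\begin{equation}\label{E-decode}
v_i=\floor{c_i/C_{i-1}}\,C_i+(c_{i+1}\bmod C_i)\;.
\end{equation}
For $1\le i\le d$, we store $c_i$ in place of $v_i$ in the first cell of child~$i$.

Finally, for $0\le l\le n$, let $\tau_l=(1-1/M)(1-p)^lH$, and let $T_l$ be an integer between $(1-\eta)\tau_l$ and $(1+\eta)\tau_l$. The head of the node is
\begin{equation}\label{E-head}
\begin{cases}T_{j+1}+c_0&\text{if the node is marked,}\\T_0+nc_0+j&\text{otherwise.}\end{cases}
\end{equation}
The integers $C_i$ and $T_l$ are not stored. They are computed when needed by a fixed deterministic procedure, described in Section~\ref{sub-access}.

\begin{lemma}\label{L-fit}
\textup{(i)} $c_i<V$, for $1\le i\le d$. \textup{(ii)} $H>T_0>T_1>\cdots>T_n$. \textup{(iii)} The head of a marked node lies in $[T_{j+1},T_j)$, and the head of an unmarked node lies in $[T_0,H)$. In particular, every node satisfies~\eqref{I-head}.
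\end{lemma}

\begin{proof}
By induction on the level we have $v_i<H_i$, for $1\le i\le d$. Since $H_i/\Gamma_i=U/\Gamma_{i-1}$ and $C_{i-1}\le(1+3/M)\Gamma_{i-1}$,
\[ c_i\;<\;\Bigl(\frac{H_i}{C_i}+1\Bigr)C_{i-1}\;\le\;\frac{1+3/M}{1-\eta}\,U+2M^8\;\le\;V\;, \]
which proves (i). Using $C_0\le\eta L$ and \eqref{E-count} we get
\[ c_0\;<\;\Bigl(\frac L{C_0}+1\Bigr)C_d\;\le\;(1+\eta)^2\,\frac{L\,\Gamma_d}{C_0}\;=\;\frac{(1+\eta)^2}{1+3/M}\,\pi H\;\le\;\Bigl(1-\frac2M\Bigr)\pi H\;. \]
By \eqref{E-p} we have $2\eta/p\le M^{-2}$. Hence, for every $l\in[n]$,
\[ T_l-T_{l+1}\;\ge\;(p-2\eta)\tau_l\;\ge\;\Bigl(1-\frac2M\Bigr)p(1-p)^lH\;. \]
Together with $T_0\le(1+\eta)(1-1/M)H$, this proves (ii). It also shows that $c_0<T_j-T_{j+1}$ in a marked node. In an unmarked node $\pi\le M^{-3}$, so the head is less than
\[ T_0+n(c_0+1)\;\le\;(1+\eta)(1-1/M)H+M^{-2}H+M\;<\;H\;.\qedhere \]
\end{proof}

\subsection{Accessing items in \texorpdfstring{$O(r)$}{O(r)} worst-case time.}\label{sub-access}

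\begin{lemma}\label{L-local}
Given the level $k\ge1$, the alphabet, the address and the head of a node, each of the following takes $O(1)$ time: \textup{(i)} finding whether the node is marked, and finding $j$ and~$c_0$; \textup{(ii)} reading or changing~$v_0$; \textup{(iii)} reading or changing the head of a child, given the range of cells that it occupies.
\end{lemma}

\begin{proof}
The position of the boundary after child~$i$, together with~$j$, gives the numbers of items of the two runs that lie in children $1,\ldots,i$. Both $\Gamma_i/M^8$ and $(1-p)^lH/U$ thus have the form $(q/Q)^\alpha(1-p)^\beta$, for known integers $0\le\alpha,\beta\le M$, and both are at least $M^{-4}/2$. Truncating $q/Q$ and $1-p$ to $O(\log M)$ bits and evaluating two logarithms and one exponential gives them with relative error at most $\eta/2$. As $\Gamma_i$ and $\tau_l$ are at least $M^4/2$, scaling and rounding to integers gives valid $C_i$ and~$T_l$.

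Let $z$ be the head. By Lemma~\ref{L-fit}, the node is unmarked exactly when $z\ge T_0$. In that case $c_0$ and~$j$ are the quotient and remainder of $z-T_0$ by~$n$. Otherwise, $j$ is the unique index with $T_{j+1}\le z<T_j$. These inequalities imply that $\ln(z/\tau_0)/\ln(1-p)$ lies between $j-2\eta/p$ and $j+1+2\eta/p$. Since $p\ge1/M$, this ratio can be computed with additive error at most~$1$ using $O(\log M)$ bits of precision. This leaves $O(1)$ candidates for~$j$, and we test each of them. Then $c_0=z-T_{j+1}$.

By \eqref{E-encode} and \eqref{E-decode}, reading or changing $v_i$ involves only $c_i$, $c_{i+1}$, $C_{i-1}$ and~$C_i$. For $1\le i<d$, the value $c_{i+1}$ is in the cell just after child~$i$, and $c_1$ is in the second cell of the node. If $c_0$ changes, we recompute the head by~\eqref{E-head}.
\end{proof}

\begin{lemma}\label{L-get}
\Get\ takes $O(h)$ worst-case time.
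\end{lemma}

\begin{proof}
Consider a run of length~$\ell$, and the item at distance $e\in[\ell]$ from its inner end. The piece that contains it has size~$n_i$, where $i$ is the largest level with $\floor{e/n_i}<\floor{\ell/n_i}$, and this piece begins at distance $n_i\floor{e/n_i}$. If there is no such~$i$, the item is loose. We find $i$ by trying the levels in decreasing order.

In this way we find the relevant top node in $O(h)$ time. In a node of level $k\ge1$ we find~$j$, and locate the item with respect to the pivot. If it is the pivot or is loose, we extract it from~$v_0$, having spent $O(k)$ time. If it is in a child of level~$i$, we find the cells of this child in $O(k-i)$ time, read its head by Lemma~\ref{L-local}, and continue recursively. The pad is subtracted on the way back. The times telescope to $O(h)$.
\end{proof}

\subsection{Inserting and deleting items.}\label{sub-update}

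\paragraph{Opening and packing.}
To \emph{open} a node, we move $j$, the pivot and the loose items to the workspace, and restore the head of each child to its first cell. By \eqref{E-decode}, this can be done in one pass over the children, in $O(kB)$ time and $O(1)$ words of workspace. \emph{Closing} is the inverse operation and has the same cost. In an open node the right run can grow upwards and the left run downwards. They do not collide as long as they contain at most $n-1$ items together.

Cells are in \emph{plain form} if each holds $g$ items as digits in base~$Q$. To \emph{pack} $n$ items in plain form into a node of level $k\ge1$, we pad them and look for the first marked item. If there is none, we choose the pivot uniformly at random. (There is one exception, given below.) We then move the pivot and the loose items to the first cell, and the other items to their places. This requires $O(1)$ exchanges of adjacent segments, each done in place by three reversals. Finally, we pack the children recursively and close the node. \emph{Unpacking} reverses these steps. At level~$0$ both operations are just a change of base. Each item belongs to at most $k+1$ nodes, so both take $O((k+1)n_k)$ time and $O(k+1)$ words of workspace.

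\paragraph{Updating a run.}
To \emph{push} an item at the outer end of a run, we add it to the loose items. If the new length is divisible by~$g$, let $i$ be the largest level such that $n_i$ divides it. We write the $g$ loose items in plain form in the next free cell, unpack all pieces of levels less than~$i$, and pack the outermost $n_i$ items into one node. To \emph{pop} the outermost item we do the reverse: if there is no loose item, we unpack the outermost piece, of level~$i$ say, make its outermost $g$ items loose, and pack the rest into $B-1$ nodes of each lower level. Then we remove the outermost loose item. In both cases we call the restructuring a \emph{carry of level~$i$}. It takes $O((i+1)n_i)$ time.

Other updates use the operation $\Replace(i,i',x)$ on a node. It removes and returns the item at index~$i$, and then inserts $x$ so that its index is~$i'$. It is a \emph{shift} if at least one of $i,i'$ is $0$ or $n-1$, and a \emph{rotation} if $\{i,i'\}=\{0,n-1\}$.

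To insert an item into a run, we apply a shift to the piece that contains its position. This inserts the item and expels the outermost item of the piece. Each piece further out is then rotated, taking in the item expelled by its predecessor. The last expelled item displaces the loose items in the same way, and the item left over is pushed. To delete an item, we first pop the outermost item. Unless this is the item to be deleted, we pass items inwards in the same manner, ending with a shift that removes the required item. If the position is among the loose items, only the loose items are displaced. An update at the outer end is just a push or a pop, and makes no \Replace\ call.

\paragraph{Updating a node.}
At level~$0$, \Replace\ takes $O(1)$ time. At level $k\ge1$, $\Replace(i,i',x)$ pads~$x$, finds~$j$, and then follows the first case that applies.
\begin{enumerate}
\item If $x$ is marked or $i=j$, \emph{rebuild} the node: unpack it, make the change, and pack it. If the node is unmarked both before and after the change, the inserted item becomes the pivot. (This is the exception mentioned above.)
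\item If $i=i'$, change the item where it is. If it is loose, change~$v_0$. If it is in a child, save the first cell of the child, put the head of the child there, and call \Replace\ on the child with two equal indices. Then restore the saved cell and record the new head using Lemma~\ref{L-local}.
\item Otherwise, open the node, delete the item at index~$i$ from its run, insert the new item into the run to which index~$i'$ belongs, and close the node with the new value of~$j$.
\end{enumerate}
In all cases the pad is subtracted from the removed item before it is returned. In cases 2 and~3 the pivot survives and the new item is unmarked. Hence the new item belongs to the alphabets of both runs, an unmarked node stays unmarked, and the pivot of a marked node remains its first marked item. The result is thus a valid node.

\paragraph{Updating the array.}
\Insert\ and \Delete\ pass items along all the top nodes as if they formed a single run, and push or pop in the second of the two top runs. \Grow\ and \Shrink\ only push or pop. \Set\ either changes a loose item or calls \Replace\ on a top node with two equal indices. A global rebuild unpacks all top nodes, chooses the new parameters, and packs the new top nodes.

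\begin{theorem}\label{T-main}
For every integer $r\ge1$, the implementation uses $N+O(r)$ words at all times. \Get\ takes $O(r)$ worst-case time. \Insert\ and \Delete\ take $O(N^{1/r}+\log^6N)$ expected amortized time. \Grow\ and \Shrink\ take $O(r^2)$ expected amortized time, and \Set\ takes $O(r^2\log N)$ expected time. The hidden constants do not depend on~$r$.
\end{theorem}

\begin{proof}
The representation is valid by Lemma~\ref{L-fit}, and we have seen that the operations preserve it. By Lemma~\ref{L-cells}, the cells take at most $N+g$ words. The parameters, the pads and the loose items of the top run take $O(h)$ words. Every procedure works in place, with $O(1)$ words for each of $O(h)$ levels of recursion. We reserve these $O(h)=O(r)$ words in front of the cells. The bound for \Get\ is Lemma~\ref{L-get}. A global rebuild takes $O(hM)$ time and is preceded by $\Omega(M)$ updates since the previous one, so it adds $O(h)$ to their amortized cost. The remaining bounds follow from Lemma~\ref{L-cost} below, since $h^4B^2\le B^6=O(N^{1/r}+\log^6N)$.
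\end{proof}

The value of $r$ may be changed at each global rebuild, so it can depend on~$N$. Combining Theorems~\ref{T-main} and~\ref{T-FS} we get:

\begin{corollary}
\textup{(i)} For every fixed $\varepsilon>0$, there is a dynamic array that uses $N+O(1)$ words and has $O(1)$ worst-case access time and $O(N^\varepsilon)$ expected amortized update time.

\textup{(ii)} Let $w=O(\log N)$ and $1\le r\le\frac{\log N}{6\log\log N}$. The optimal access time of a dynamic array with $O(N^{1/r})$ expected amortized update time is $\Theta(r)$, and it is attained using $N+O(r)$ words.
\end{corollary}

\subsection{Expected cost of updates.}\label{sub-cost}

Fix a sequence of operations. It determines the times of the global rebuilds, and we consider the period between two of them. A node that is rebuilt in case~1 keeps its identity, while its descendants are destroyed and new ones are created. The \emph{randomness of level~$k$} consists of $\rho_k$ and the random indices used to choose pivots at level~$k$.

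What a node does to its children depends only on its alphabet, its items, its pad, its pivot and the calls made to it. In particular, the item that a child returns depends on the sequence that the child represents, and not on how it is represented. By downward induction on~$k$, the value of $\sigma$ and the randomness of the levels above~$k$ therefore determine when the nodes of level~$k$ are created and destroyed, their alphabets, their unpadded items at all times, and all \Replace\ calls made to them. In the next two claims we condition on $\sigma$ and on this randomness, and consider one call to a node of level $k\ge1$ and size~$n$.

\begin{claim}\label{C-pivot}
The inserted item is marked with probability at most $4K/n$. For every $l\in[n]$, the pivot has index~$l$ just before the call with probability at most $5K/n$.
\end{claim}

\begin{proof}
The pad $\rho_k$ is still uniform in $[Q]$. As $q\ge Q/2$, it takes each residue modulo~$q$ with probability at most $2/Q$. Any fixed item is thus marked with probability at most $2t/Q\le2p\le4K/n$. This proves the first statement. It also bounds the probability that the node is marked and its pivot has index~$l$.

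Now fix $\rho_k$ as well. This determines the times at which the node is unmarked. We show that at these times the index of its pivot is uniform in~$[n]$, which adds at most $1/n$ to the bound. When the node is created unmarked, or changes from marked to unmarked, a fresh uniform index is chosen. Consider a call $\Replace(i,i',x)$ before and after which the node is unmarked. It defines a fixed permutation of~$[n]$, which maps $i$ to~$i'$ and the old index of each surviving item to its new index. In all three cases, the new index of the pivot is the image of its old index under this permutation. Hence the index remains uniform.
\end{proof}

The \emph{own cost} of a call is its running time, excluding the \Replace\ calls that it makes.

\begin{claim}\label{C-own}
The expected own cost of the call is $O(hB+h^2K)$. If $i=i'$, it is $O(hK)$.
\end{claim}

\begin{proof}
By Claim~\ref{C-pivot}, case~1 occurs with probability at most $9K/n$. It takes $O(hn)$ time, so it contributes $O(hK)$. Case~2 takes $O(h)$ time. Case~3 requires $i\ne i'$. It takes $O(hB)$ time, apart from the carries of one pop and one push.

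Throughout the call, the lengths of the two runs differ by at most~$1$ from $j$ and $n-1-j$, where $j$ is the initial index of the pivot. A carry of level $l<k$ can thus occur only if $j$ lies in one of $O(1)$ fixed residue classes modulo~$n_l$. These classes contain $O(n/n_l)$ indices, so by Claim~\ref{C-pivot} the probability of such a carry is $O(K/n_l)$. Its cost is $O(hn_l)$. Summing over~$l$ gives $O(h^2K)$.
\end{proof}

\begin{lemma}\label{L-cost}
Excluding global rebuilds, the expected time is $O(h^2)$ for \Grow\ and \Shrink, $O(h^2K)$ for \Set, and $O(h^4B^2)$ for \Insert\ and \Delete.
\end{lemma}

\begin{proof}
A push or a pop in the top run causes a carry of level~$l$ only if $\sigma$ lies in one fixed residue class modulo~$n_l$. As $B$ is a power of~$2$ and $g2^a>M/8\ge n_l/8$, this has probability at most $\max\{B^{-l},2^{-a}\}=O(1/n_l)$. The expected cost is therefore $O(h)$ for each level, and $O(h^2)$ in all.

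An \Insert\ or a \Delete\ makes in addition at most one shift and $O(hB)$ rotations of top nodes. A rotation makes no \Replace\ calls, since it deletes and inserts at outer ends. In a shift, at least one of the deletion and the insertion is at an outer end. A shift therefore makes at most one shift and at most $hB$ rotations, all of children. The total number of calls is thus $O(h^2B)$, for every outcome of the random choices.

Let $X_k$ be the number of calls to nodes of level~$k$. It is fixed by the conditioning used for level~$k$. By Claim~\ref{C-own}, the expected total own cost of these calls is $O(hB+h^2K)\cdot\mathbb E[X_k]$. (For $k=0$ this is trivial.) Summing over~$k$ and using $K\le B$ gives $O(h^4B^2)$.

A \Set\ makes at most one call at each level, always with equal indices. By the same argument its expected cost is $O(h^2K)$.
\end{proof}

\section{Two transformations}\label{S-transform}

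We first remove the instructions for logarithms and exponentials, by a standard use of tables.

\begin{lemma}\label{L-table}
For every fixed $0<\delta<1$, Theorem~\textup{\ref{T-main}} holds on an ordinary word RAM, with constants that depend on~$\delta$, if a table of $O(N^\delta)$ words is added. The table depends neither on the items nor on the random choices.
\end{lemma}

\begin{proof}
Let $D=\Theta(M^\delta)$ be a power of~$2$. We tabulate $\ln2$, and $\ln(1+a/D)$ and $e^{a/D}$ for every $a\in[D]$, with $O(\log M)$ bits of precision. We also tabulate the position of the most significant bit of each positive $a\in[D]$. This lets us find the most significant bit of an $O(\log M)$-bit number in $O(1/\delta)$ time.

To compute $\ln x$, write $x=2^b(1+a/D)(1+z)$. To compute $e^x$, write $x=b\ln2+a/D+z$. In both cases $b$ is an integer of size $O(\log M)$, $a\in[D]$ and $|z|=O(1/D)$. For any constant~$c$, the first $O(c/\delta)$ terms of the Taylor series give $\ln(1+z)$ and $e^z$ with error at most $M^{-c}$. The table is computed in $O(M)$ time at each global rebuild.
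\end{proof}

We next pass to the block model. Following Tarjan and Zwick, an \emph{$(s(N),t(N))$-implementation} is one that uses at most $N+s(N)$ words between operations and at most $N+t(N)$ words during them. For every fixed $r\ge2$, they give an $(O(N^{1/r}),O(N^{1-1/r}))$-implementation of resizable arrays in which \Get\ and \Set\ take $O(1)$ worst-case time, and \Grow\ and \Shrink\ take $O(1)$ amortized time \cite[Theorem~6.1]{TZ}. The same space suffices for dynamic arrays.

\begin{theorem}\label{T-block}
For every fixed $r\ge2$, there is an $(O(N^{1/r}),O(N^{1-1/r}))$-implementation of dynamic arrays in the block model, on an ordinary word RAM, in which \Get\ takes $O(1)$ worst-case time. The expected amortized time is $O(N^{1/r})$ for \Insert\ and \Delete, $O(1)$ for \Grow\ and \Shrink, and $O(\log N)$ for \Set.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L-table} with $\delta=1/r$. Keep the table and the $O(r)$ reserved words in blocks of their own. Keep the words used by Lemma~\ref{L-cells} in the resizable array of Tarjan and Zwick. Each of these words can still be read or written in $O(1)$ worst-case time, and an update changes their number by at most~$g$.
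\end{proof}

\section{Concluding remarks}\label{S-concl}

For words of $O(\log N)$ bits and every update time of at least $\log^6N$, the optimal access time of a dynamic array can be attained in essentially the space of a plain array. By Theorem~\ref{T-opaque}, an opaque implementation with this little space needs almost linear time per update. Computing with the items thus gives an exponential speedup, although the items are incompressible and are only ever asked for by index.

Several questions remain. We did not try to minimize the exponent in $\log^6N$, and our method does not reach the $O(\log N/\log\log N)$ update time of Dietz. We do not know whether constant access time, $O(N^\varepsilon)$ update time and $O(N^\varepsilon)$ extra space can be obtained deterministically, or together with a constant-time \Set. Finally, we rely on the alphabet being large enough for a single item to carry a rare mark. For strings of bits, marks would have to be defined by overlapping windows, and the runs would no longer range over product sets. It would be interesting to extend the result to this case.

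\end{document}
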